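\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dsim}{\overset{d}{\sim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Quadratic harmonic morphisms and a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
\medskip
We give a short, self-contained proof of Ou's existence and decomposition
theorems for general and for umbilical quadratic harmonic morphisms (Theorems
\ref{EG} and \ref{EU}). A trace identity (Lemma \ref{trace}) shows that the
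dimension of an irreducible Clifford system is the positive root of an explicit
quadratic equation (Theorem \ref{dim}). This replaces both the classification of
Clifford modules and the Hurwitz--Radon theorem. The latter, together with the
existence theorem for O-systems, follows as a consequence (Corollary \ref{ES}).

\medskip
\noindent Keywords: Quadratic harmonic morphisms, Clifford systems, O-systems,
Hurwitz--Radon numbers.

\section{Introduction}

A smooth map between Riemannian manifolds is a {\bf harmonic morphism} if its
composition with every local harmonic function on the range is again harmonic;
see \cite{BW} for the general theory. By the theorem of Fuglede \cite{Fug} and
Ishihara \cite{Ish}, a smooth map
$\varphi=(\varphi^0,\ldots,\varphi^n):\R^N\longrightarrow\R^{n+1}$ is a harmonic
morphism if and only if
\begin{align}
&\Delta\varphi^i=0,\label{harm}\\
&\langle\nabla\varphi^i,\nabla\varphi^j\rangle
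   =\delta_{ij}\,\|\nabla\varphi^0\|^2\label{conf}
\end{align}
for $i,j=0,\ldots,n$. We are concerned with {\bf quadratic} harmonic morphisms,
that is, the non-constant ones whose components are quadratic forms.

Baird \cite{Bai} showed that every Clifford system defines such a map. Ou and
Wood \cite{OW} found a normal form for quadratic harmonic morphisms and traced
the umbilical ones back to Clifford systems. Ou \cite[Theorems 4.5 and 4.9]{Ou}
then determined all the dimensions in which they exist, and decomposed each of
them into weighted irreducible pieces. His proof has two parts. The first is a
splitting lemma, for which a short proof by the eigenspaces of the squared
component matrices is available; see Riedler \cite[Theorem 4.6]{Rie}. The second
is the determination of the dimensions of the pieces. For this, Ou quotes the
theorem of Hurwitz \cite{Hur} and Radon \cite{Rad} and the table of irreducible
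Clifford systems in \cite[\S3.5]{FKM}. Riedler also quotes that table.

The real work lies in the second part. The usual derivation of the table
identifies the real Clifford algebras, through tensor product isomorphisms, with
matrix algebras over $\R$, $\mathbb C$ and $\mathbb H$ or sums of two such, and
then lists their modules \cite{ABS}. Eckmann \cite{Eck} proves the
Hurwitz--Radon theorem by finding the complex irreducible representations of a
finite group and then deciding, by the Frobenius--Schur criterion, which of them
are real. Boya and Byrd \cite{BB} obtain the period $8$ in a similar way. Okubo
\cite{Oku} works with real representations throughout and sorts them into three
types.

In this work we compute the dimension without classifying any algebra or
representation. Apart from the characterization (\ref{harm})--(\ref{conf}), the
only result we use is that a real symmetric matrix has a real eigenvalue. It
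implies that a symmetric matrix commuting with an irreducible family is scalar.
In \S2 we deduce the splitting from this fact. In \S3 the same fact shows that,
if an irreducible Clifford system with $n+1$ members acts on $\R^{2x}$, then
\begin{equation}\label{quad}
\varepsilon_nx^2+c_nx=2^n,\qquad
c_n=\re\,(1+\sqrt{-1}\,)^n,\quad
\varepsilon_n=\begin{cases}2&\text{if }4\mid n,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
This one equation gives the whole table, including its periodicity. Since it
applies to every irreducible system, no examples of minimal dimension have to be
constructed. In \S4 we read off Ou's theorems.

The argument of \S2 is essentially that of \cite{OW} and \cite{Rie}. The
averaging in \S3 is Schur's, Lemma \ref{trace} is an instance of the classical
character formula for the number of invariant quadratic forms, and the binomial
sum (\ref{squares}) is of the kind evaluated by Eckmann, whose proof is the
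closest to ours. The step that we have not found in the literature is to treat
the resulting identity as an equation for the unknown real dimension.

\section{Quadratic harmonic morphisms and invariant subspaces}

Throughout, $n\ge1$ and $\N=\{1,2,\ldots\}$. We write a quadratic map
$\varphi:\R^N\longrightarrow\R^{n+1}$ as
\begin{equation}\label{map}
\varphi(X)=(\langle A_0X,X\rangle,\ldots,\langle A_nX,X\rangle),
\end{equation}
with symmetric {\bf component matrices} $A_i$. The terminology follows
\cite{Ou,OW}.

\begin{definition}
i) A family of symmetric endomorphisms of a Euclidean space $V\ne0$ is
{\bf irreducible} if its only common invariant subspaces are $0$ and $V$.

ii) A {\bf Clifford system} is a tuple $(P_0,\ldots,P_n)$ of symmetric
endomorphisms of $V$ with $P_iP_j+P_jP_i=2\delta_{ij}\Id$. The map (\ref{map})
with $A_i=P_i$ is said to be {\bf given by} this system.

iii) The {\bf direct sum} of two maps into $\R^{n+1}$ is
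$(\varphi\oplus\psi)(X,Y)=\varphi(X)+\psi(Y)$. Two maps are
{\bf domain-equivalent}, written $\varphi\dsim\psi$, if $\varphi=\psi\circ G$
for a linear isometry $G$.

iv) A quadratic harmonic morphism is {\bf $Q$-nonsingular} if its component
matrices are invertible, and {\bf umbilical} if all their positive eigenvalues
are equal. It is {\bf domain-minimal} if no quadratic harmonic morphism with the
same range has a domain of smaller dimension.
\end{definition}

A member $P_i$ of a Clifford system is an orthogonal involution, and
$P_jP_iP_j^{-1}=-P_i$ for $j\neq i$. Hence $\tr P_i=0$, and both $1$ and $-1$
are eigenvalues of $P_i$, with the same multiplicity.

\begin{lemma}\label{schur}
Let $A_0,\ldots,A_n$ be symmetric endomorphisms of $V$.

$(i)$ $V$ is an orthogonal direct sum of invariant subspaces on each of which
the family is irreducible.

$(ii)$ If the family is irreducible, every symmetric $S$ commuting with all the
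$A_i$ is a scalar multiple of $\Id$.
\end{lemma}

\begin{proof}
The orthogonal complement of an invariant subspace is invariant, so $(i)$
follows by induction on $\dim V$. In $(ii)$, $S$ has a non-zero real eigenspace.
This is invariant, and so it is all of $V$.
\end{proof}

\begin{proposition}\label{split}
A non-zero quadratic map $\varphi:\R^N\longrightarrow\R^{n+1}$ is a harmonic
morphism if and only if
\begin{equation}\label{sum}
\varphi\dsim\lambda_1\varphi_1\oplus\cdots\oplus\lambda_k\varphi_k\oplus0,
\end{equation}
where $k\geq1$, each $\lambda_l>0$, each $\varphi_l$ is given by an irreducible
Clifford system, and $0$ is the zero map on $\R^s$ for some $s\ge0$. In that
case $\varphi$ is $Q$-nonsingular if and only if $s=0$, and umbilical if and
only if $\lambda_1=\cdots=\lambda_k$.
\end{proposition}

\begin{proof}
We have $\Delta\varphi^i=2\tr A_i$ and $\nabla\varphi^i=2A_iX$. Thus
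(\ref{harm}) says that $\tr A_i=0$, and by polarization (\ref{conf}) says that
\begin{equation}\label{anti}
A_iA_j+A_jA_i=2\delta_{ij}A_0^2.
\end{equation}
Both conditions hold for the right-hand side of (\ref{sum}).

Conversely, assume (\ref{anti}) and decompose $\R^N$ by Lemma \ref{schur}$(i)$.
The positive semi-definite matrix $A_0^2$ equals $A_j^2$, and so commutes with
$A_j$, for every $j$. By Lemma \ref{schur}$(ii)$ it acts on each summand $W$ as
$\lambda^2\Id$ for some $\lambda\ge0$. If $\lambda=0$, then
$\|A_jX\|^2=\langle A_0^2X,X\rangle=0$ on $W$. If $\lambda>0$, the restrictions
of the $A_j/\lambda$ to $W$ form an irreducible Clifford system. This gives
(\ref{sum}).

Finally, the eigenvalues of each $A_i$ are $\pm\lambda_1,\ldots,\pm\lambda_k$,
together with $0$ when $s>0$. This proves the last statement.
\end{proof}

\section{Clifford systems and traces}

Let $(P_0,\ldots,P_n)$ be a Clifford system on $\R^N$. For a subset
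$I=\{i_1<\cdots<i_p\}$ of $\{0,\ldots,n\}$ put $P_I=P_{i_1}\cdots P_{i_p}$, with
$P_\emptyset=\Id$. Sums over $I$ run over all $2^{n+1}$ subsets. Each $P_I$ is
orthogonal, and anticommutation gives
\begin{equation}\label{signs}
P_I^{-1}=P_I^t=(-1)^{p(p-1)/2}P_I,\qquad
P_jP_IP_j^{-1}=(-1)^{|I\setminus\{j\}|}P_I.
\end{equation}

\begin{lemma}[The Trace Lemma]\label{trace}
If the Clifford system is irreducible, then
\[
\sum_I(\tr P_I)^2+\sum_I\tr(P_I^2)=2^{n+2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a symmetric matrix. Left multiplication by $P_j$ permutes the
products $P_I$ up to sign, so the symmetric matrix $\sum_IP_ISP_I^t$ commutes
with every $P_j$. By Lemma \ref{schur}$(ii)$ it is scalar, and taking traces
gives
\[
\sum_IP_ISP_I^t=\frac{2^{n+1}\tr S}{N}\,\Id.
\]
Take $S=e_ae_b^t+e_be_a^t$, where $e_1,\ldots,e_N$ is the standard basis, and
compare the $(a,b)$ entries:
\[
\sum_I\big((P_I)_{aa}(P_I)_{bb}+(P_I)_{ab}(P_I)_{ba}\big)
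=\frac{2^{n+2}}{N}\,\delta_{ab}.
\]
Summing over $a$ and $b$ proves the lemma.
\end{proof}

Define $m(n)$ by the last row of Table \ref{tab} and the rule $m(n+8)=16\,m(n)$.
The table also records the coefficients of Equation (\ref{quad}).

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & \ldots & $n+8$\\ \hline
$\varepsilon_n$ & 1 & 1 & 1 & 2 & 1 & 1 & 1 & 2 & \ldots & $\varepsilon_n$\\ \hline
$c_n$ & 1 & 0 & $-2$ & $-4$ & $-4$ & 0 & 8 & 16 & \ldots & $16\,c_n$\\ \hline
$m(n)$ & 1 & 2 & 4 & 4 & 8 & 8 & 8 & 8 & \ldots & $16\,m(n)$\\ \hline
\end{tabular}
\bigskip
\caption{}\label{tab}
\end{table}

\begin{theorem}\label{dim}
For every $n\ge1$ there is an irreducible Clifford system $(P_0,\ldots,P_n)$,
and every such system acts on a space of dimension $2m(n)$.
\end{theorem}

\begin{proof}
For existence, start from the $1\times1$ matrix $P_0=(1)$ and apply $n$ times
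the familiar doubling which replaces a family $\{P_i\}$ by the matrices
\[
\begin{pmatrix}P_i&0\\0&-P_i\end{pmatrix}
\quad\text{together with}\quad
\begin{pmatrix}0&\Id\\ \Id&0\end{pmatrix}.
\]
The result is a Clifford system with $n+1$ members. Its restriction to a minimal
non-zero invariant subspace is irreducible.

Now take any irreducible system on $\R^N$. We evaluate the two sums in the Trace
Lemma.

If $I$ is neither empty nor the full set, the sign $(-1)^{|I\setminus\{j\}|}$ in
(\ref{signs}) takes opposite values for $j\in I$ and for $j\notin I$. So $P_I$
is conjugate to $-P_I$, and $\tr P_I=0$. For the full product
$\Omega=P_0\cdots P_n$, (\ref{signs}) reads
\[
\Omega^t=(-1)^{n(n+1)/2}\Omega,\qquad P_j\Omega P_j^{-1}=(-1)^n\Omega.
\]
If $4\nmid n$, one of these two signs is negative, and $\tr\Omega=0$. If
$4\mid n$, both are positive, so the orthogonal matrix $\Omega$ is $\pm\Id$ by
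Lemma \ref{schur}$(ii)$. Including the term $I=\emptyset$, we obtain
\begin{equation}\label{traces}
\sum_I(\tr P_I)^2=\varepsilon_nN^2.
\end{equation}

Next, $P_I^2=(-1)^{p(p-1)/2}\Id$ for $|I|=p$. This sign runs periodically
through $+,+,-,-$, so it equals $\re\big((1-\sqrt{-1}\,)(\sqrt{-1}\,)^p\big)$.
By the binomial theorem,
\begin{equation}\label{squares}
\sum_I\tr(P_I^2)=N\re\big((1-\sqrt{-1}\,)(1+\sqrt{-1}\,)^{n+1}\big)=2c_nN.
\end{equation}

By (\ref{traces}) and (\ref{squares}), the Trace Lemma becomes
$\varepsilon_nN^2+2c_nN=2^{n+2}$. Hence $x=N/2$ satisfies
\[
\varepsilon_nx^2+c_nx=2^n,
\]
which is (\ref{quad}). The product of the two roots is negative, so exactly one
root is positive. Substitution from Table \ref{tab} shows that $m(n)$ is a root
for $n=1,\ldots,8$. Since $(1+\sqrt{-1}\,)^8=16$, replacing $(n,x)$ by
$(n+8,16x)$ multiplies both sides by $256$. Thus $m(n)$ is the positive root for
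every $n$, and $N=2m(n)$.
\end{proof}

\section{Existence theorems and O-systems}

We can now prove the main theorems of \cite{Ou}.

\begin{theorem}[Existence of general quadratic harmonic morphisms]\label{EG}
Let $n\in\N$. A $Q$-nonsingular quadratic harmonic morphism
$\varphi:\R^N\longrightarrow\R^{n+1}$ exists if and only if $N=2km(n)$ for some
$k\in\N$. Every such map satisfies
\begin{equation}\label{final}
\varphi\dsim\lambda_1\varphi_1\oplus\cdots\oplus\lambda_k\varphi_k,
\qquad\lambda_l>0,
\end{equation}
where each $\varphi_l:\R^{2m(n)}\longrightarrow\R^{n+1}$ is given by an
irreducible Clifford system and is domain-minimal and umbilical with positive
eigenvalue $1$. In particular, if $k=1$ then $\varphi\dsim\lambda_1\varphi_1$ is
domain-minimal and umbilical. The remaining quadratic harmonic morphisms are the
compositions of these with orthogonal projections.
\end{theorem}

\begin{proof}
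By Proposition \ref{split}, the quadratic harmonic morphisms into $\R^{n+1}$ are
exactly the maps (\ref{sum}), and the $Q$-nonsingular ones are those with $s=0$.
By Theorem \ref{dim}, summands $\varphi_l$ exist and each has a domain of
dimension $2m(n)$. So $N=2km(n)+s$, and all $k\geq1$ and $s\geq0$ occur. The
least value $N=2m(n)$ occurs exactly when $k=1$ and $s=0$. All the statements
follow.
\end{proof}

Write $m\in\N$ as $m=(2r+1)2^{c+4d}$ with $r,d\ge0$ and $0\le c\le3$, and let
$\sigma(m)=2^c+8d$ be its Hurwitz--Radon number. By Table \ref{tab}, the numbers
$m(n)$ form a non-decreasing sequence of powers of $2$, with
\[
m(2^c+8d)=2^{c+4d},\qquad m(2^c+8d+1)=2^{c+4d+1}.
\]
Therefore
\begin{equation}\label{sigma}
m(n)\text{ divides }m\iff n\le\sigma(m).
\end{equation}

\begin{theorem}[Existence of umbilical quadratic harmonic morphisms]\label{EU}
Let $m,n\in\N$.

$(a)$ There is a $Q$-nonsingular umbilical quadratic harmonic morphism
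$\R^{2m}\longrightarrow\R^{\sigma(m)+1}$. It is range-maximal: no
$Q$-nonsingular quadratic harmonic morphism on $\R^{2m}$, umbilical or not, has
a range of larger dimension.

$(b)$ Domain-minimal quadratic harmonic morphisms
$\R^N\longrightarrow\R^{n+1}$ exist exactly for $N=2m(n)$. They are all
$Q$-nonsingular and umbilical.

$(c)$ The other $Q$-nonsingular umbilical quadratic harmonic morphisms
$\R^N\longrightarrow\R^{n+1}$ exist exactly for $N=2km(n)$ with $k\ge2$. Each is
domain-equivalent to a direct sum
$\lambda\varphi_1\oplus\cdots\oplus\lambda\varphi_k$ of domain-minimal umbilical
ones.
\end{theorem}

\begin{proof}
By Proposition \ref{split}, the map (\ref{final}) is umbilical exactly when its
weights are equal. So $(b)$ and $(c)$ are the cases $k=1$ and $k\geq2$ of
Theorem \ref{EG} with equal weights, and $(a)$ follows from that theorem and
(\ref{sigma}).
\end{proof}

\begin{remark}
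Range-maximality in $(a)$ has to be understood among $Q$-nonsingular maps, here
and in \cite{Ou}. For example, $\sigma(3)+1=2$, but a projection followed by the
Hopf map is a quadratic harmonic morphism
$\R^6\longrightarrow\R^4\longrightarrow\R^3$. The proof of Theorem \ref{EG}
shows that, if all quadratic harmonic morphisms are admitted, one exists from
$\R^N$ to $\R^{n+1}$ exactly when $N\ge2m(n)$.
\end{remark}

Following \cite{Ou}, an $(m,n)$-dimensional {\bf O-system} is a tuple
$(\tau_1,\ldots,\tau_n)$ of real $m\times m$ matrices with
\begin{equation}\label{O}
\tau_i^t\tau_j+\tau_j^t\tau_i=2\delta_{ij}\Id.
\end{equation}
A bilinear map $\mu$ is an {\bf orthogonal multiplication} if
$\|\mu(x,y)\|=\|x\|\,\|y\|$ for all $x,y$. The correspondences of \cite{Ou} now
yield the existence theorem for O-systems \cite[Theorem 4.4]{Ou} and the
Hurwitz--Radon theorem. Neither was used above.

\begin{corollary}\label{ES}
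For $m,n\in\N$ the following are equivalent:
\begin{itemize}
\item[$(1)$] $n\le\sigma(m)$, that is, $m(n)$ divides $m$;
\item[$(2)$] there is a Clifford system $(P_0,\ldots,P_n)$ on $\R^{2m}$;
\item[$(3)$] there is an $(m,n)$-dimensional O-system;
\item[$(4)$] there is an orthogonal multiplication
$\R^n\times\R^m\longrightarrow\R^m$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{schur}$(i)$, Theorem \ref{dim} and (\ref{sigma}) give
$(1)\Leftrightarrow(2)$.

In a suitable orthonormal basis, a Clifford system on $\R^{2m}$ has the form
\[
P_0=\begin{pmatrix}\Id&0\\0&-\Id\end{pmatrix},\qquad
P_i=\begin{pmatrix}0&\tau_i\\ \tau_i^t&0\end{pmatrix}\quad(i\ge1),
\]
because $P_0$ is a symmetric involution of trace zero and the other members
anticommute with it. For matrices of this form, the Clifford relations amount to
(\ref{O}) together with $\tau_i\tau_j^t+\tau_j\tau_i^t=2\delta_{ij}\Id$. The
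latter follows from (\ref{O}) on multiplying by $\tau_i$ on the left and by
$\tau_i^t=\tau_i^{-1}$ on the right. Hence $(2)\Leftrightarrow(3)$.

Finally, any bilinear map $\R^n\times\R^m\longrightarrow\R^m$ can be written as
$\mu(x,y)=\sum_ix_i\tau_iy$, and then
\[
\|\mu(x,y)\|^2=\tfrac12\sum_{i,j}x_ix_j
\langle(\tau_i^t\tau_j+\tau_j^t\tau_i)y,y\rangle.
\]
This equals $\|x\|^2\|y\|^2$ identically if and only if (\ref{O}) holds. Hence
$(3)\Leftrightarrow(4)$.
\end{proof}

\end{document}
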